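\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathbb B}
\newcommand{\Bbar}{\overline B}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cS}{\mathcal S}
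\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Breuil-Kisin-Fargues modules at Galois-stable primes]{Breuil-Kisin-Fargues modules at the Galois-stable primes of $\Ainf$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du recognized the Breuil-Kisin-Fargues $G_K$-modules attached to de Rham, log-crystalline and crystalline representations by asking for Galois-fixed bases modulo three particular primes of $\Ainf[1/p]$. For $K$ finite over $\Q_p$, we determine which modules have a fixed basis modulo an arbitrary Galois-stable prime. At the crystalline point exactly three classes of modules occur, and the growth of Gauss valuations on the prime decides among them. The finiteness of the residue field is needed in only one case, where we show that it cannot be dropped. We also find the optimal order of contact with the trivial action that forces a module to be crystalline. Finally, we prove that $\Bbar^{G_K}=K_0$, which Du left open, and we compute the invariants over $\Bbar$ of every module.
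\end{abstract}

\maketitle

\section{Introduction}

\subsection{Review of the work of Du}
Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$, and put $A=\Ainf$. In this paper a \emph{BKF $G_K$-module} is a finite free Breuil-Kisin-Fargues module $M$ with a continuous semilinear action of $G_K$ commuting with $\varphi$. By a theorem of Fargues, $M$ amounts to a stable lattice $T$ in a $p$-adic representation $V$, together with a stable $\BdR^+$-lattice $\Xi\subset V\otimes\BdR$. Following Howe \cite{Howe} and Du \cite{Du}, we call $M$ \emph{arithmetic} if $V$ is de Rham and $\Xi=\DdR(V)\otimes_K\BdR^+$. We call $M$ \emph{log-crystalline} (resp.\ \emph{crystalline}) if it is arithmetic and $V$ is log-crystalline (resp.\ crystalline).

\begin{defn}
Let $J$ be a $G_K$-stable ideal of $A[1/p]$. We say that $M$ is \emph{$J$-trivial} if $M\otimes_AA[1/p]/J$ has a basis fixed by $G_K$.
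\end{defn}

Let $\m$ be the kernel of $A[1/p]\to\breve K=W(\overline k)[1/p]$. Let $\p\subset\m$ be the prime generated by the Teichm\"uller lifts of the non-units, and put $\Bbar=A[1/p]/\p$. We call a module \emph{residually unramified} if it is $\m$-trivial. The main theorem of \cite{Du} can be put as follows.

\begin{thm}[{\cite[Theorems 1.6 and 1.8]{Du}}]\label{thm:Du}
Let $M$ be a BKF $G_K$-module.
\begin{enumerate}
\item $M$ is arithmetic if and only if it is $\ker\theta$-trivial.
\item $M$ is log-crystalline if and only if it is arithmetic and $\m$-trivial.
\item $M$ is crystalline if and only if it is $\p$-trivial.
\end{enumerate}
\end{thm}

We have given (3) in the form that its proof establishes. For the form stated in \cite{Du}, see Remark~\ref{rem:dim}.

\subsection{The criterion attached to a Galois-stable prime}
The ring $A$ has a very large spectrum \cite{LL,DuKrull}, and many of its primes are stable under $G_K$. Our aim is to extend Theorem~\ref{thm:Du} to all of them. For $n\ge0$ consider the Gauss valuation
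\[
w_n\Big(\sum_i[x_i]p^i\Big)=\min_i\big(p^nv(x_i)+i\big)
\]
on $A[1/p]$, and the set of elements of \emph{linear growth}
\[
\cS=\Big\{x\in A[1/p]\ :\ 0<\liminf_n\frac{w_n(x)}n\le\limsup_n\frac{w_n(x)}n<\infty\Big\}.
\]
For instance, $\mu=[\epsilon]-1$ lies in $\cS$.

\begin{thm}[\S\ref{sub:main}]\label{thm:main}
Let $\q$ be a $G_K$-stable prime of $A[1/p]$ and let $M$ be a BKF $G_K$-module. Suppose first that $0\ne\q\subset\m$.
\begin{enumerate}
\item If $\q$ contains no element of $\cS$, then $M$ is $\q$-trivial if and only if it is crystalline.
\item If $\q$ contains some but not all elements of $\cS$, and if $k$ is finite or $\mu\in\q$, then $M$ is $\q$-trivial if and only if it is log-crystalline.
\item If $\q$ contains $\cS$, then $M$ is $\q$-trivial if and only if it is residually unramified.
\item If $\varphi(\q)\subset\q$, then $\q$ falls under \textup{(1)} when $\mu\notin\q$, and under \textup{(3)} when $\mu\in\q$.
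\end{enumerate}
The other $G_K$-stable primes are $0$ and the ideals $\ker(\theta\varphi^n)$, $n\in\Z$.
\begin{enumerate}
\setcounter{enumi}{4}
\item For $n\ge0$, $M$ is $\ker(\theta\varphi^n)$-trivial if and only if it is arithmetic. For $n<0$, it is so if and only if $V$ is potentially unramified. It is $0$-trivial if and only if $M=T\otimes A$ with $T$ unramified.
\end{enumerate}
\end{thm}

When $K$ is finite over $\Q_p$, this covers every $G_K$-stable prime. For general $K$, it covers every prime stable under both $G_K$ and $\varphi$. The extra hypothesis in (2) cannot be removed.

\begin{thm}[\S\ref{sec:counter}]\label{thm:counter}
There exist a finite extension $K$ of $W(\overline{\mathbb F}_p)[1/p]$, a $G_K$-stable prime $\p\subset\q\subset\m$ containing some but not all elements of $\cS$, and a $\q$-trivial BKF $G_K$-module that is not arithmetic.
\end{thm}

\begin{rem}\
\begin{enumerate}
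\item All of the cases (1)--(3) occur among the primes of $\Bbar$. Let $\cU$ be a non-principal ultrafilter on $\mathbb N$. The prime $\{x:\lim_{\cU}w_n(x)/n^\alpha=\infty\}$ falls under (1) for $\alpha\ge1$, and under (3) for $0\le\alpha<1$. The prime $\{x:\lim_{\cU}v(\theta\varphi^nx)/n=\infty\}$ contains $\mu$ but not $[(1+p)^\flat]-1\in\cS$, so it falls under (2).
\item In case (2) a single prime detects the log-crystalline modules, and $M$ is not assumed to be arithmetic. The prime $\m$ cannot do this: there are residually unramified modules that are not arithmetic (Example~\ref{ex}).
\item The proofs of (1) and (3) also apply to every $G_K$-stable ideal between $\p$ and $\m$, prime or not. We do not treat the remaining non-prime ideals. Nor do we determine the $\q$-trivial modules when $k$ is infinite, $\mu\notin\q$ and $\q\cap\cS\ne\emptyset$.
\end{enumerate}
\end{rem}

\subsection{The optimal crystalline condition and the invariants of \texorpdfstring{$\Bbar$}{B}}
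The \emph{width} of $M$ is the difference between the largest and the smallest slope of the isocrystal $M_{\breve K}$. For $h\ge0$ define the ideals
\[
I_h=\{x: w_n(x)-hn\text{ is bounded below}\},\qquad I_h^+=\{x: w_n(x)-hn\to\infty\}
\]
of $A[1/p]$. They are much larger than $\p$, on which $w_n$ grows like $p^n$.

\begin{thm}[\S\ref{sub:cris}]\label{thm:width}
A BKF $G_K$-module of width at most $h$ is crystalline if and only if it is $I_h^+$-trivial. For every $K$ and every rational $h>0$, there is an $I_h$-trivial module of width $h$ that is not crystalline.
\end{thm}

Our last result settles the question raised in \cite[Remark 4.12]{Du}.

\begin{thm}[\S\ref{sub:inv}]\label{thm:inv}
We have $\Bbar^{G_K}=K_0$. More generally, for every BKF $G_K$-module $M$ the map
\[
(M\otimes_A\Bcris^+)^{G_K}\longrightarrow(M\otimes_A\Bbar)^{G_K}
\]
is bijective. Its source is the largest $\varphi$-stable subspace of $\Dcris(V)$ contained in $\Xi$.
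\end{thm}

\begin{rem}\label{rem:dim}
In \cite{Du}, the condition of Theorem~\ref{thm:Du}(3) is written as $\dim_{K_0}(M\otimes\Bbar)^{G_K}=\operatorname{rank}M$. By Theorem~\ref{thm:inv}, this equality holds exactly when $V$ is crystalline and $\DdR(V)\subset\Xi$. So it does hold for crystalline modules, but it does not characterize them. For example, it holds for $\Z_p(-1)\otimes A$, which is not arithmetic.
\end{rem}

\begin{rem}
Crystalline and log-crystalline conditions in the form of congruences on the Galois action appear in the theory of Wach modules \cite{BerW} and in \cite{Ozeki}, \cite[Appendix F]{EG}, \cite{Gao} and \cite{Coupek}. In those works the module comes with a descent to a power series ring, which we do not assume. The estimates of \S\ref{sec:almost} rest on the method of Tate and Sen \cite{Tate,Sen,BC}. Growth conditions were used to construct primes of $A$ in \cite{LL,DuKrull}. The interpolation in \S\ref{sub:interp} is in the spirit of van der Put's corona theorem \cite{vdP}.
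\end{rem}

\subsection{Structure of the paper}
In \S\ref{sec:prelim} we collect background and treat the ideals containing $\cS$. In \S\ref{sec:almost} we show that an ideal which trivializes a non-crystalline module contains an element $f$ with $w_n(f)=O(n)$, and we prove Theorems~\ref{thm:width} and~\ref{thm:inv}. In \S\ref{sec:primes} we study the zeros of such an $f$. If Galois moves these zeros enough, a colouring argument shows that a stable prime containing $f$ contains $\cS$. This leads to Theorem~\ref{thm:main}. In \S\ref{sec:counter} we prove Theorem~\ref{thm:counter}.

\subsection{Notation and conventions}
We put $K_0=W(k)[1/p]$. We write $\Cp$ for the completion of $\overline K$ and $C$ for its tilt, so that $A=W(\OO_C)$. Valuations are normalized by $v(p)=v(p^\flat)=1$. The image of $f\in A$ in $\OO_C$ is $\bar f$. We put $\xi=p-[p^\flat]$ and $t=\log[\epsilon]$. The cyclotomic character is $\chi$, and the Kummer cocycle $\kappa$ is defined by $g(p^\flat)=\epsilon^{\kappa(g)}p^\flat$.

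The valuation of a matrix is the least valuation of its entries. The Haar probability measure on $G_K$ is $\vol$. A bound $O(n)$ is required only for large $n$. The letter $c$ denotes constants, which may change from line to line. As in \cite{Du}, ``log-crystalline'' means semistable.

\section{Period rings and Breuil-Kisin-Fargues modules}\label{sec:prelim}

This section recalls the results that we use and draws their first consequences for $J$-triviality.

\subsection{Zeros of elements of \texorpdfstring{$\Ainf$}{Ainf}}
The following facts are in \cite[Chapters 1 and 2]{FF}. Let $|Y|$ be the set of ideals $z=\xi_zA$, where $\xi_z=p-[a]$ and $0\ne a\in\m_C$. Any element of $A\setminus pA$ that maps to a uniformizer of $W(\overline k)$ generates such an ideal. Put $r(z)=v(a)$. The ring $A/z$ is the valuation ring of a complete algebraically closed field $C_z$, and each of its elements is the class of some $[b]$. Its valuation $v_z$ satisfies $v_z(p)=1$ and $v_z([b])=v(b)/r(z)$. In particular,
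\begin{equation}\label{eq:apart}
p\in(\xi_z,\xi_{z'})\ \text{ if } r(z)\ne r(z'),\qquad p\in(\xi_z,f)\ \text{ if } v(\bar f)<r(z).
\end{equation}
We say that $z$ has \emph{level} $n$ if $p^{-n-1}<r(z)\le p^{-n}$. The point $y_n=\varphi^{-n}(\xi)A$ has level $n$, and $v_{y_n}=v\circ\theta\varphi^n$.

Let $f=\sum[f_i]p^i\in A\setminus pA$. Then $A/f$ has no $p$-torsion and $fA$ is $p$-adically closed. The Newton polygon $\cN$ of $f$ is the largest non-increasing convex function with $\cN(i)\le v(f_i)$. Put $r_i=\cN(i-1)-\cN(i)$. Whenever $r_i>0$, there is a factorization
\begin{equation}\label{eq:factor}
f=\xi_{z_1}\cdots\xi_{z_i}f',\qquad r(z_j)=r_j,
\end{equation}
in which $f'\in A$ has polygon $\cN(\,\cdot+i)$. Hence each element of $A[1/p]\setminus\m$ is a unit times a finite product of elements $\xi_z$.

\subsection{Local ideals}
Let $\BB=B^+_{\max}$ be the completion of $A[1/p]$ for $w=w_0$. Its unit ball is the $p$-adic completion of $A[\omega]$, where $\omega=[p^\flat]/p$. On $\BB$ the valuations $w_n=w\circ\varphi^n$ are multiplicative, $G_K$-invariant and non-decreasing in $n$, and $v_{y_n}\ge w_n$. Since $\BB=A[1/p]+[p^\flat]\BB$, we have $w_n(x)\to\infty$ exactly when $x$ maps to $0$ in $\breve K$. The element $t/\mu$ lies in $\BB$ and maps to $1$ in $\breve K$, so $w_n(\mu)=n+O(1)$.

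\begin{defn}
A $G_K$-stable ideal $J\subset\m$ is \emph{local} if it contains elements $f\in A$ with $v(\bar f)$ arbitrarily small. We put $R_J=A[1/p]/J$.
\end{defn}

Every stable ideal between $\p$ and $\m$ is local.

\begin{lem}\label{lem:local}\
\begin{enumerate}
\item If $f\in A$ and $v(\bar f)\le1$, then $A[1/p]/f=\BB/f$, and the map $\BB\to A[1/p]/f$ is continuous.
\item If $J$ is local, then $R_J=\BB/J\BB$, and this is a local ring.
\item Every nonzero $G_K$-stable prime $\q\subset\m$ is local.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $[p^\flat]=f\alpha+p\beta$. Sending $\omega$ to $\beta$ defines a continuous $A$-algebra map $\BB\to A[1/p]/f$. If $a_i\to0$ $p$-adically in $A$, then $\sum a_i(\omega^i-\beta^i)$ lies in $(\omega-\beta)\BB\subset f\BB$. So $A[1/p]/f\to\BB/f$ is surjective and has a left inverse.

(2) The equality follows from (1). By \eqref{eq:apart} every $\xi_z$ is a unit of $R_J$, hence so is every element outside $\m$.

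(3) If $\q$ contains a nonzero Teichm\"uller element, it contains its roots and we are done. Otherwise fix $\delta>0$ and take $f\in\q$ lying in $A\setminus pA$. After dividing by a Teichm\"uller element, we have $\cN(i)<\delta$ for some $i$, which we take minimal. No $\xi_z$ lies in $\m$, so the factor $f'$ in \eqref{eq:factor} lies in $\q$. It satisfies $v(\bar f')<\delta$.
\end{proof}

\subsection{Breuil-Kisin-Fargues modules at the crystalline point}
The linearized Frobenius of a BKF module is an isomorphism after inverting $\varphi(\xi)$, which is a unit in $\Bcris^+$, $\BB$ and $\Bbar$. Besides Theorem~\ref{thm:Du}(1) and (2), we use the following results.

\begin{itemize}
\item[(a)] (\cite[Lemma 4.26 and Theorem 4.28]{BMS}, \cite[Theorem 14.1.1]{SW}) The functor $M\mapsto(T,\Xi)$ is an equivalence. Here $\Xi=M\otimes\BdR^+$ and $M[1/\mu]=T\otimes A[1/\mu]$.
\item[(b)] (\cite[\S11.1]{FF}; see also \cite[\S3]{Du}) Base change identifies the categories of $\varphi$-modules over $\Bcris^+$, $\BB$ and $\Bbar$. They are equivalent to the category of vector bundles on the Fargues-Fontaine curve, and every object comes from an isocrystal over $\overline k$. Thus there is a $\varphi$-equivariant isomorphism $M_{\breve K}\otimes_{\breve K}\BB\simeq M_\BB$ lifting the identity. The bundle $\E(M)$ attached to $M_\BB$ is the modification of $V\otimes\OO$ at $\infty$ by $\Xi$.
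\item[(c)] (\cite[\S10.3]{FF}, \cite[\S2.2 and \S4.2]{Du}) If $M$ is log-crystalline and $D=D_{\mathrm{st}}(V)$, then $M\otimes\Bcris^+=(D\otimes B^+_{\mathrm{st}})^{N=0}$. With the normalization $N(\log[p^\flat])=1$, this identifies $M_\BB$ with $D\otimes_{K_0}\BB$, on which $g$ acts by $\exp(-\kappa(g)tN)\circ(1\otimes g)$.
\end{itemize}

\begin{lem}\label{lem:kummer}
Let $J$ be a local ideal. Every crystalline module is $J$-trivial. A log-crystalline module that is not crystalline is $J$-trivial if and only if there is $x\in R_J$ with $gx-x=\kappa(g)t$ for all $g\in G_K$.
\end{lem}

\begin{proof}
The first assertion is (c) with $N=0$. If $x$ exists, then $\exp(xN)$ carries a basis of $D$ to a fixed basis. Conversely, choose a linear form $\psi$ on $D$ with $\psi N\ne0$ and $\psi N^2=0$. Since $R_J$ is local, some member $e$ of a fixed basis has $a=\psi N(e)$ invertible. Put $b=\psi(e)$. The equation $ge=e$ gives $ga=a$ and $gb-\kappa(g)ta=b$. So $x=b/a$ works.
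\end{proof}

\begin{prop}\label{prop:third}
Let $J\subset\m$ be a $G_K$-stable ideal containing $\cS$. Then $M$ is $J$-trivial if and only if it is residually unramified.
\end{prop}

\begin{proof}
We have $\mu+\p\subset\cS$, so $\p\subset J$ and $J$ is local. Let $\sigma:M_{\breve K}\to M_\BB$ be the section given by (b). It suffices to show that $\sigma$ is $G_K$-equivariant modulo $J\BB$.

The map $g\sigma g^{-1}-\sigma$ is $\breve K$-linear, commutes with $\varphi$, and vanishes over $\breve K$. Choose a basis of $M_{\breve K}$ on which some $\varphi^a$ acts diagonally by powers of $p$. A nonzero matrix entry $x\in\BB$ of our map then satisfies $\varphi^ax=p^bx$ for some $b$, so $w_n(x)=bn/a+O(1)$. As $w_n(x)\to\infty$, we have $b>0$. Write $x=x'+[p^\flat]x''$ with $x'\in A[1/p]$ and $x''\in\BB$. Then $x'\in\cS$, so $x\in J\BB$.
\end{proof}

\begin{exam}\label{ex}
Let $h=b/a\ne1$, with integers $b\ge1$ and $a\ge2$. We construct a module of width $h$ that is $I_h$-trivial and not arithmetic.

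Let $V_0$ be the $\Q_p$-representation of $G_{\Q_p}$ induced from the $b$-th power of the Lubin-Tate character of $(\Q_{p^a},p)$. It is crystalline of dimension $a^2$. On $D_0=\Dcris(V_0)$ we have $\varphi^a=p^{-b}$, and the filtration jumps at $-b$, with multiplicity $a$, and at $0$. The Euler characteristic formula gives $\dim H^1(G_{\Q_p},V_0)\ge a^2$. Since $h\ne1$, we have $H^1_g=H^1_f$, and this space has dimension $a$ \cite[Corollary 3.8.4]{BK}. So there is an extension $V$ of $\Q_p$ by $V_0$ that is not de Rham. Its restriction to $G_K$ is not de Rham either \cite[Proposition 6.3.8]{BrC}.

Let $M$ correspond to a stable lattice in $V$ and to $\Xi=V\otimes\BdR^++D_0\otimes\BdR^+$. It is not arithmetic. Since $V_0\subset D_0\otimes\BdR^+$, the bundle $\E(M)$ is an extension of $\OO$ by the bundle attached to $D_0$. The latter is semistable of slope $h>0$, so the extension splits. Thus $M$ has width $h$, and
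\[
M_\BB=(D_0\otimes\BB)\oplus\BB e,\qquad\varphi e=e,\qquad ge-e=\sum_js_j(g)\,d_j,
\]
where $(d_j)$ is a basis of $D_0$ and $e$ lifts $1$. The cocycles $s_j$ satisfy $\varphi^as_j=p^bs_j$. As in the last proof, they take values in $I_h\BB$. So $M$ is $I_h$-trivial.
\end{exam}

\section{Almost invariant elements and the crystalline condition}\label{sec:almost}

In this section we bound how close to trivial the Galois action on a non-crystalline module can be. The bounds are phrased in terms of Haar measure. This lets us find a single $g\in G_K$ that works for all large $n$, even when $G_K$ is not finitely generated.

\subsection{Modules that are not arithmetic}
Let $\cW=M\otimes_{A,\theta}\Cp$, with the $G_K$-invariant valuation $v$ defined by the lattice $M/\xi M$. For $j\in\Z$ put $\delta_j(x)=\inf_{g\in G_K}v(\chi(g)^jgx-x)$.

\begin{lem}\label{lem:sen}
There are a finite-dimensional $G_K$-stable $K_0$-subspace $\cW'\subset\cW$ and a constant $c$ with the following property. For all $j\in\Z$ and $x\in\cW$, some $x'\in\cW'$ satisfies $v(x-x')\ge\delta_j(x)-c$.
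\end{lem}

\begin{proof}
Let $K_n=K(\zeta_{p^n})$. By \cite{Sen}, $\cW$ has a basis fixed by $G_{K_\infty}$ whose $K_n$-span $\cW_n$ is $G_K$-stable for $n\gg0$. Applying the Ax-Sen-Tate inequality \cite{Ax} to the coordinates of $x$, we may assume that $x\in\widehat K_\infty\otimes_{K_n}\cW_n$.

Let $\gamma_n$ generate $\operatorname{Gal}(K_\infty/K_n)$. By \cite[\S3]{Tate} there is an equivariant topological decomposition $\widehat K_\infty=K_n\oplus X_n$, and on $X_n$ the inverse of $\gamma_n-1$ is bounded independently of $n$. As $n\to\infty$, the matrix of $\chi(\gamma_n)^j\gamma_n$ in our basis tends to $1$, uniformly in $j$. So for one fixed large $n$, the operator $\chi(\gamma_n)^j\gamma_n-1$ on $X_n\otimes\cW_n$ has an inverse bounded independently of $j$. Take $\cW'=\cW_n$, and let $x'$ be the projection of $x$.
\end{proof}

\begin{lem}\label{lem:open}
Let $\psi:\cW\to\Cp$ be a linear form vanishing on $\cW^{G_K}$. There is $c$ such that, for every open subgroup $H\subset G_K$ and every $x\in\cW$,
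\[
v(\psi x)\ge\inf_{g\in H}v(gx-x)-\log_p[G_K:H]-c.
\]
\end{lem}

\begin{proof}
For $H=G_K$, Lemma~\ref{lem:sen} reduces us to $x\in\cW'$. The function $p^{-\delta_0}$ is a norm on the finite-dimensional space $\cW'/\cW'^{G_K}$, so $\psi$ is bounded for it.

In general, let $L=\overline K^H$. Take a basis $(\alpha_i)$ of $\OO_L$ over $\OO_K$, with trace-dual basis $(\alpha_i^*)$. The bound on the different in \cite[III, \S6]{Serre} gives $v(\alpha_i^*)\ge-1-\log_p[L:K]$. Let $\sigma$ run over representatives of $G_K/H$ that include $1$, and put $x_i=\sum_\sigma\sigma(\alpha_ix)$. Then $x=\sum_i\alpha_i^*x_i$ and $\delta_0(x_i)\ge\inf_{g\in H}v(gx-x)$. Apply the first case to the $x_i$.
\end{proof}

\begin{prop}\label{prop:nonarith}
Suppose that $M$ has width $h$ and is not arithmetic. Let $e_1,\dots,e_d\in M$ lift a basis of $M_{\breve K}$. Let $\Delta_g$ be the matrix of the vectors $ge_i-e_i$ in a fixed $A$-basis of $M$. There is $c$ such that, for $n\gg0$ and all real $l$,
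\[
\vol\{g\in G_K: v_{y_n}(\Delta_g)\ge hn+l\}\le p^{c-l}.
\]
\end{prop}

\begin{proof}
Let $\lambda$ and $\lambda+h$ be the extreme slopes of $M_{\breve K}$. Let $\Phi_n\in\mathrm{GL}_d(\BB)$ be the matrix of $\varphi^n$ in the fixed basis. By (b),
\[
w(\Phi_n)\ge\lambda n-O(1),\qquad w(\Phi_n^{-1})\ge-(\lambda+h)n-O(1).
\]
Let $X$ be the matrix of the $e_i$. As $\det X\notin\m$, the number $v_{y_n}(\det X)$ is eventually constant. The vectors $e_{i,n}=\theta(\varphi^ne_i)\in\cW$ have matrix $\theta(\Phi_n\varphi^nX)$, whose inverse has valuation at least $-(\lambda+h)n-O(1)$. Since $M$ is not arithmetic, some nonzero linear form $\psi$ kills $\cW^{G_K}$. We obtain
\[
\min_iv(\psi e_{i,n})\le(\lambda+h)n+O(1).
\]
The set $H$ in the statement is an open subgroup. For $g\in H$ we have $v(ge_{i,n}-e_{i,n})\ge\lambda n+hn+l-O(1)$. Lemma~\ref{lem:open} now gives $l\le\log_p[G_K:H]+O(1)$.
\end{proof}

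\subsection{The Kummer cocycle}

\begin{prop}\label{prop:residue}
There is $c$ such that, for all $x\in\BB$, all $n\ge0$ and all real $l$,
\[
\vol\{g\in G_K: w_n(gx-x-\kappa(g)t)\ge n+l\}\le p^{c-l}.
\]
\end{prop}

\begin{proof}
Replacing $x$ by $p^{-n}\varphi^nx$, we may take $n=0$. The formula $g*x=gx-\kappa(g)t$ defines an isometric affine action of $G_0=G_{K_0}$ on $\BB$, and our set is an open subgroup $H$. Averaging $g*x$ over representatives of $G_0/H$ costs at most $\log_p[G_0:H]$ in precision. So it suffices to bound $l$, independently of $x$, under the assumption
\begin{equation}\label{eq:almost}
w(gx-x-\kappa(g)t)\ge l\quad\text{for all }g\in G_0.
\end{equation}
We do this with an invariant residue.

\emph{Step 1: a cyclotomic cocycle.} Put $r=3p/(p-1)$ and $w'(\sum[x_i]p^i)=\min_i(v(x_i)/r+i)$, so that $w'(\mu)=1/3$. Let $\cB$ be the completion of $A[1/p\mu]$ for $w'$. Since $r\le p^3$, the map $\varphi^3$ extends to $\BB\to\cB$, with $w'\circ\varphi^3\ge w$.

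We have $w'([\bar\mu]/\mu-1)>0$. Moreover $\bar\mu^{p-1}/(p^\flat)^p$ is a unit whose residue class lies in $\overline{\mathbb F}_p$. So for some $a\ge1$, the logarithm $b=\log(\mu^{a(p-1)}/[p^\flat]^{ap})$ converges in $\cB$. It satisfies
\[
gb-b=\psi_g-ap\,\kappa(g)t,\qquad\text{where }\psi_g=\log\big((g\mu/\mu)^{a(p-1)}\big).
\]
By \eqref{eq:almost}, the element $y=b+ap^{-2}\varphi^3x$ satisfies $w'(gy-y-\psi_g)\ge l-2$ for all $g\in G_0$.

\emph{Step 2: descent.} Let $F\subset C$ be the completed perfection of $k((\bar\mu))$. Its absolute Galois group is $H_0=\ker\chi\subset G_0$, and $\psi_g=0$ on $H_0$. Let $\cB_F$ be the closure of $W(\OO_F)[1/p\mu]$ in $\cB$. By density, we may assume that $y\in W(\OO_{F'})[1/p\mu]$ for a finite Galois extension $F'/F$. As $F$ is perfect, some $\alpha\in\OO_{F'}$ has trace $\bar\mu$. Then $\operatorname{tr}[\alpha]\in\mu+pW(\OO_F)$ is a unit of $\cB_F$ of valuation $1/3$. The element $y'=\operatorname{tr}([\alpha]y)/\operatorname{tr}[\alpha]$ lies in $\cB_F$ and satisfies $w'(y'-y)\ge l-3$. Hence
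\begin{equation}\label{eq:desc}
w'(gy'-y'-\psi_g)\ge l-3\quad\text{for all }g\in G_0.
\end{equation}

\emph{Step 3: the residue.} The ring $W(\OO_F)$ is the $(p,\mu)$-adic completion of the group algebra $\bigoplus_{i\in\Z[1/p]}W(k)[\epsilon]^i$. Deleting the terms with $i\notin\Z$ gives a $G_0$-equivariant, $W(k)[[X]]$-linear projection $R:W(\OO_F)\to W(k)[[X]]$, where $X=\mu$. An element with $w'\ge j\in\mathbb N$ lies in $(p,[\bar\mu]^3)^j=(p,\mu^3)^j$. So $R$ extends to $W(\OO_F)[1/p\mu]$, and it is bounded from $w'$ to the Gauss valuation of the circle $v(X)=1/3$.

The function $t=\log(1+X)$ has no zero on this circle. Its zeros inside are the $\zeta-1$, where $\zeta$ runs over a finite group $\Sigma$ of $p$-power roots of unity. For $f\in W(k)[[X]][1/pX]$, let $\Lambda(f)$ be the sum of the residues of $f\,dt/t$ at these points. The functional $\Lambda$ is $G_0$-invariant, because $dt/t$ is. It is bounded, because it equals the residue along the circle. Thus $\Lambda R$ extends to a bounded invariant functional on $\cB_F$. As $g$ permutes $\Sigma\setminus\{1\}$, we find
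\[
\Lambda R(\psi_g)=a(p-1)\Big(\log\chi(g)+\log\prod_{\zeta\in\Sigma\setminus\{1\}}\frac{\zeta^{\chi(g)}-1}{\zeta-1}\Big)=a(p-1)\log\chi(g).
\]
Fix $g$ with $\log\chi(g)\ne0$. Applying $\Lambda R$ to \eqref{eq:desc} bounds $l$.
\end{proof}

\subsection{The crystalline condition}\label{sub:cris}

\begin{cor}\label{cor:f}
Let $J$ be a local ideal and let $M$ be $J$-trivial.
\begin{enumerate}
\item If $M$ is not arithmetic, some $f\in J\cap A$ satisfies $v_{y_n}(f)=O(n)$.
\item If $M$ is not crystalline, then $J\cap\cS\ne\emptyset$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\nu_n$ stand for $w_n$ or for $v_{y_n}$. Suppose that $f_1,\dots,f_s\in J\cap A$ satisfy $\min_i\nu_n(f_i)=O(n)$. The vectors $(a_i)\in\Z_p^s$ with $\nu_n(\sum a_if_i)\ge\min_i\nu_n(f_i)+n$ form a subgroup of index at least $p^n$. By the Borel-Cantelli lemma, some $f=\sum a_if_i$ has $\nu_n(f)=O(n)$.

(1) After scaling by a power of $p$, a fixed basis modulo $J$ lifts to elements $e_i\in M$. Then $\Delta_g$ has entries in $J\cap A$. By Proposition~\ref{prop:nonarith} with $l=n$ and the Borel-Cantelli lemma, almost every $g$ satisfies $v_{y_n}(\Delta_g)=O(n)$. Apply the first paragraph to the entries of $\Delta_g$.

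(2) It suffices to find $f\in J\cap A$ with $w_n(f)=O(n)$, for then $f\mu\in\cS$. By (1) we may assume that $M$ is arithmetic. It is then log-crystalline, since $J\subset\m$. Lemma~\ref{lem:kummer} gives $x\in\BB$ such that $f_g=gx-x-\kappa(g)t$ lies in $J\BB$ for all $g$. By Proposition~\ref{prop:residue}, $w_n(f_g)=O(n)$ for almost every $g$. For such a $g$, write $f_g=\sum b_if_i$ with $b_i\in\BB$ and $f_i\in J\cap A$. Then $\min_iw_n(f_i)=O(n)$, and the first paragraph applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
The ideal $I_h^+$ is local, so crystalline modules are $I_h^+$-trivial. Conversely, let $M$ be $I_h^+$-trivial of width at most $h$, and lift a fixed basis as above. For every $g$ we have $v_{y_n}(\Delta_g)-hn\to\infty$. So for fixed $l$, the volume in Proposition~\ref{prop:nonarith} tends to $1$. It follows that $M$ is arithmetic, hence log-crystalline.

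If $N\ne0$, then $N\varphi=p\varphi N$ forces $h\ge1$. Lemma~\ref{lem:kummer} then gives $x\in\BB$ with $w_n(gx-x-\kappa(g)t)-n\to\infty$ for every $g$. This contradicts Proposition~\ref{prop:residue} in the same way.

For $h\ne1$, optimality is Example~\ref{ex}. For $h=1$, take the log-crystalline module attached to a Tate curve. It is $I_1$-trivial by Lemma~\ref{lem:kummer}, because $t\in I_1\BB$.
\end{proof}

\subsection{Galois invariants over \texorpdfstring{$\Bbar$}{B}}\label{sub:inv}
The next lemma says that, away from a subspace of bounded codimension, the loss of precision in Tate's theorem modulo $\xi^m$ is only linear in $m$.

\begin{lem}\label{lem:linear}
There are positive integers $b$ and $c$, depending on $M$, and for each $m\ge1$ a $W(k)$-linear map $\Lambda_m:M\to K_0^b$, with the following property. If $\Lambda_m(x)=0$ and $gx-x\in(p^{(c+1)m},\xi^m)M$ for all $g\in G_K$, then $x\in(p^m,\xi^m)M$.
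\end{lem}

\begin{proof}
Take $\cW'$ as in Lemma~\ref{lem:sen}, and a continuous $K_0$-linear projection $\pr:\cW\to\cW'$. Choose $\gamma\in G_K$ with $1\ne u=\chi(\gamma)\in1+p^2\Z_p$. Let $P$ be the characteristic polynomial of $\gamma$ on $\cW'$. Lemma~\ref{lem:sen} and Cramer's rule give, uniformly in $j\in\Z$ and $y\in\cW$,
\[
v(y)\ge\delta_j(y)-v(P(u^{-j}))-O(1),\qquad v(y)\ge\min\big(\delta_j(y),v(\pr y)\big)-O(1),
\]
where the first bound is used only if $P(u^{-j})\ne0$. For each root $\lambda$ of $P$, choose $j_\lambda\in[0,m)$ maximizing $v(u^{-j}-\lambda)$, and call the $j_\lambda$ exceptional. For $j\ne j_\lambda$ in $[0,m)$ we have
\[
v(u^{-j}-\lambda)\le v(u^{-j}-u^{-j_\lambda})=v(u-1)+v(j-j_\lambda),
\]
and the sum of these bounds over $j$ is $O(m)$. So there are integers $c_j\ge0$ with $\sum_{j<m}c_j\le cm$, where $c$ is independent of $m$, such that
\begin{equation}\label{eq:cj}
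v(y)\ge\delta_j(y)-c_j\quad\text{if $j$ is not exceptional, or if $\pr y=0$.}
\end{equation}

The $W(k)$-module $M/\xi M$ is topologically free, so $M\to M/\xi M$ has a $W(k)$-linear section $\sigma$. Write $x\equiv\sum_{j<m}\xi^j\sigma(x_j)$ modulo $\xi^m$. Let $\alpha\in\Cp^\times$ be the class of $\xi/t$. The map $\xi^jy\mapsto\alpha^jy$ identifies $(\xi^jM/\xi^{j+1}M)[1/p]$ with $\cW(j)$. Define $\Lambda_m(x)$ to be the family of the $\pr(\alpha^jx_j)$ for exceptional $j$. We can take $b=(\dim_{K_0}\cW')^2$.

Let $x$ be as in the statement, and put $l_j=(c+1)m-\sum_{i<j}c_i\ge m$. Suppose that $v(x_i)\ge l_j$ for all $i<j$. Then
\[
(g-1)\xi^j\sigma(x_j)\in\xi^jM\cap(p^{l_j},\xi^{j+1})M=\xi^j(p^{l_j},\xi)M.
\]
So $\delta_j(\alpha^jx_j)\ge l_j+jv(\alpha)$, and \eqref{eq:cj} gives $v(x_j)\ge l_{j+1}$. The lemma follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
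We first show that $\overline D=(M\otimes\Bbar)^{G_K}$ has finite dimension over $K_0$. The ring $\Bbar$ is a local domain, in which $t$ is a unit multiple of $\mu\ne0$. By (a), $M\otimes\Bbar$ embeds in $T\otimes t^{-j}\Bbar\simeq T(-j)\otimes\Bbar$ for some $j$. So for this step we may assume that $M=T\otimes A$, on which $\varphi$ is bijective.

Take $b$ and $c$ from Lemma~\ref{lem:linear}. Suppose that $x_0,\dots,x_b\in M$ have $K_0$-linearly independent images in $\overline D$. The closed subgroups that fix all $x_i$ modulo $[p^\flat]^{1/p^l}M$ increase with $l$ and cover $G_K$. By Baire's theorem one of them is open, so a later one is all of $G_K$. Fix the corresponding $l$. For $n\gg0$ put $m=\lfloor p^{n-l}/(c+2)\rfloor$. Then
\[
(g-1)\varphi^nx_i\in(p,\xi)^{p^{n-l}}M\subset(p^{(c+1)m},\xi^m)M.
\]
There is a combination $x=\sum a_ix_i$, with $a_i\in W(k)$ not all divisible by $p$, such that $\Lambda_m(\varphi^nx)=0$. By the lemma, $\varphi^nx\in(p,[p^\flat])^mM$. Hence $x\in(p^{\lfloor m/2\rfloor},[\varpi])M$, for a nonzero $\varpi\in\m_C$ independent of $n$.

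On the other hand, the $x_i$ are linearly independent in the Banach space $(M/[\varpi]M)[1/p]$. So the norms of such combinations $x$ are bounded below. Letting $n\to\infty$ gives a contradiction.

We return to a general $M$. We now know that $\overline D$ is an isocrystal over $k$. So is $D^+=(M\otimes\Bcris^+)^{G_K}$, which lies in $\Dcris(V)$. By (b), the map $\overline D\otimes\Bbar\to M\otimes\Bbar$ lifts uniquely to a map of $\varphi$-modules over $\Bcris^+$. By uniqueness the lift is equivariant, so $D^+\to\overline D$ is surjective. Its kernel is a sub-isocrystal, which vanishes because base change is faithful. Taking $M=A$ gives $\Bbar^{G_K}=K_0$.

Finally, $D^+\subset\Xi$. Conversely, a $\varphi$-stable subspace $D'\subset\Dcris(V)$ defines a map from the bundle attached to $D'$ to $\E(M)$ away from $\infty$. If $D'\subset\Xi$, this map is regular at $\infty$. Then (b) gives $D'\subset D^+$.
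\end{proof}

\section{Galois-stable primes containing an element of linear growth}\label{sec:primes}

In this section we describe a prime by the divisors that belong to it, and then bring in the action of $G_K$ on $|Y|$. Until \S\ref{sub:main}, $\q\subset\m$ is a prime of $A[1/p]$ that \emph{does not contain} $\cS$.

\subsection{Divisors and interpolation}\label{sub:interp}
A \emph{divisor} is a multiset $E$ of points of $|Y|$ whose part $E_{\le n}$ of level at most $n$ is finite for every $n$. Let $E_n$ be its part of level $n$. For a finite divisor $F$ put $\xi_F=\prod_{z\in F}\xi_z$. The ideal $\fa_E=\bigcap_n\xi_{E_n}A$ is $p$-adically closed, and $\fa_E\fa_{E'}\subset\fa_{E+E'}$.

Let $f\in\m$ lie in $A\setminus pA$ and satisfy $w_n(f)=O(n)$. We have
\[
w_n(f)=p^n\inf\cN+\sum_i\min(1,p^nr_i).
\]
Therefore $\inf\cN=0$, and the points $z_i$ of \eqref{eq:factor} form a divisor $Z(f)$ with $\#Z(f)_{\le n}\le w_{n+1}(f)=O(n)$. Consequently
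\begin{equation}\label{eq:tail}
f=\xi_{Z(f)_{\le n}}\,f_{>n},\qquad v(\bar f_{>n})=O(np^{-n}).
\end{equation}
The multiplicity of $z$ in $Z(f)$ is the exponent of the prime element $\xi_z$ in $f$.

We claim that $\fa_{Z(f)}=fA$. If $x\in\fa_{Z(f)}$, then \eqref{eq:tail} gives $v(\bar x)\ge v(\bar f)$. So $x=f\alpha+px'$, and $x'$ lies in $\fa_{Z(f)}$ again. Iterating proves the claim.

We call a divisor \emph{moderate} if it is contained in such a $Z(f)$. Moderate divisors are stable under sums, under $\varphi$ and under $G_K$. We say that $E$ \emph{belongs to} $\q$ if $\fa_E\subset\q$. A finite divisor never belongs to $\q$, since $\xi_z\notin\m$. If a finite sum of divisors belongs to $\q$, then one of the summands does.

\begin{lem}\label{lem:bezout}
Let $F$ and $F'$ be finite divisors, and let $\rho$ be an $\mathbb N$-valued function on their points. Suppose that $p^{\min(\rho(z),\rho(z'))}\in(\xi_z,\xi_{z'})$ for all $z\in F$ and $z'\in F'$. Then $p^s\in(\xi_F,\xi_{F'})$, where $s=\sum_{z\in F+F'}\rho(z)$.
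\end{lem}

\begin{proof}
This is clear if $F$ or $F'$ is empty. Otherwise pick $z\in F$ and $z'\in F'$, and put $l=\min(\rho(z),\rho(z'))$. By induction $p^{s-l}\in(\xi_{F-z},\xi_{F'})$, so $p^{s-l}\xi_z\in(\xi_F,\xi_{F'})$. The same holds for $p^{s-l}\xi_{z'}$. Now use $p^l\in(\xi_z,\xi_{z'})$.
\end{proof}

\begin{lem}\label{lem:unity}
Let $E$ be moderate and put $d_n=\#E_{\le n}$. For $n\gg0$ there is $e_n\in A$ that is congruent to $p^{2d_{2n}}$ modulo $\xi_{E_n}$ and divisible by $\xi_{E_j}$ for all $j\ne n$.
\end{lem}

\begin{proof}
Suppose that $E\subset Z(f)$, and put $F=E_{\le2n}-E_n$. By \eqref{eq:apart} and Lemma~\ref{lem:bezout}, $p^{d_{2n}}\in(\xi_{E_n},\xi_F)$. For $n\gg0$ we have $v(\bar f_{>2n})<p^{-n-1}$, so \eqref{eq:apart} also gives $p^{\#E_n}\in(\xi_{E_n},f_{>2n})$. Hence $p^{2d_{2n}}$ is congruent modulo $\xi_{E_n}$ to a multiple $e_n$ of $\xi_Ff_{>2n}$.
\end{proof}

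\begin{prop}\label{prop:member}
Let $E$ and $E'$ be moderate divisors belonging to $\q$, and let $x\in A$. Suppose that $p^{cn}x\in(\xi_{E_n},\xi_{E'_n})$ for some integer $c$ and all $n\gg0$. Then $x\in\q$. In particular, the hypothesis cannot hold for $x=1$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:unity} to $F=E+E'$, and keep its notation $d_n$, $e_n$. Choose an integer $\lambda$ with $\lambda n\ge d_n+cn+2d_{2n}+n$ for $n\gg0$. A suitable power $s$ of an element of $(\cS\cap A)\setminus\q$ satisfies $w_n(s)\ge\lambda n$ for $n\gg0$. Then $s\in\mathfrak n^{\lambda n}$, where $\mathfrak n=(p,[\varpi])$ and $v(\varpi)=p^{-n}$.

Let $z=(p-[a])$ have level $n$. Then $\mathfrak n=(p,[\varpi/a]\xi_z)$, so $\mathfrak n^j\subset p^jA+\xi_z\mathfrak n^{j-1}$ for all $j\ge1$. Using this once for each point of $F_n$, we get $s\in(p^{\lambda n-d_n},\xi_{F_n})$. So for $n\ge n_0$ we can write
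\[
sx\equiv p^{n+2d_{2n}}(\alpha_n\xi_{E_n}+\alpha_n'\xi_{E'_n})\pmod{\xi_{F_n}},\qquad\alpha_n,\alpha'_n\in A.
\]
The sums $y=\sum_{n\ge n_0}p^n\alpha_n\xi_{E_n}e_n$ and $y'=\sum_{n\ge n_0}p^n\alpha'_n\xi_{E'_n}e_n$ lie in $\fa_E$ and $\fa_{E'}$, hence in $\q$. Moreover $\xi_{F_{\le n_0}}(sx-y-y')\in\fa_F\subset\q$. Since neither $\xi_{F_{\le n_0}}$ nor $s$ lies in $\q$, we get $x\in\q$.
\end{proof}

\begin{cor}\label{cor:phi}
If $\varphi(\q)\subset\q$, then $\q\cap\cS=\emptyset$.
\end{cor}

\begin{proof}
Otherwise some $Z(f)$ belongs to $\q$. Then so does its part $E$ of even level, or its part $E$ of odd level. The divisor $\varphi(E)$ also belongs to $\q$. But for each $n$, one of $E_n$ and $\varphi(E)_n$ is empty. This contradicts Proposition~\ref{prop:member}.
\end{proof}

\subsection{How Galois moves the points of \texorpdfstring{$|Y|$}{Y}}\label{sub:move}
The group $U=1+\m_C$ is a $\Q_p$-Banach space for the $G_K$-invariant norm $\|x\|=1/v(x-1)$. For $z\in|Y|$, the linear map $L_z:U\to C_z$, $x\mapsto\log([x]\bmod z)$, is surjective. Its kernel is the line $\epsilon_z^{\Q_p}$, where $\epsilon_z$ corresponds to a compatible system of primitive $p$-power roots of unity in $C_z$. We have $\|\epsilon_z\|=\|\epsilon\|/r(z)$, and $\sum_{i=0}^{p-1}[\epsilon_z^{i/p}]$ generates $z$ \cite[Chapter 2]{FF}. Put $L=L_{y_0}$.

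We need two estimates. First, for $l\in\mathbb N$,
\begin{equation}\label{eq:small}
\|x\|\le p^{-l}\ \Longrightarrow\ \theta[x]\equiv1\pmod{p^{l+1}},
\end{equation}
since $\theta[x]$ is then the $p^l$-th power of an element of $1+p\OO_{\Cp}$. In particular $L$ is bounded. Second, for $z$ of level $0$ and an integer $l\ge2$,
\begin{equation}\label{eq:line}
v_z(L_zx)\ge l\ \Longrightarrow\ \operatorname{dist}(x,\epsilon_z^{\Q_p})\le p^{3-l}.
\end{equation}
Indeed, $\exp(p^{2-l}L_zx)$ is the class of some $[x']$ with $v(x'-1)\ge r(z)>1/p$, and $L_zx=p^{l-2}L_zx'$.

\begin{lem}\label{lem:lines}
The only $G_K$-stable line in $U$ is $\epsilon^{\Q_p}$. Hence the only fixed points of $|Y|$ are the $y_n$.
\end{lem}

\begin{proof}
This is known (cf.\ \cite[\S10.1]{FF}), and we recall the argument. Let $x$ span a stable line with character $\eta$. If $Lx\ne0$, then by \cite{Tate,Sen} the character $\eta$ is trivial on an open subgroup of inertia. The fixed field of that subgroup in $C$ is $\overline k$, so $x=1$, which is absurd. For the second assertion, apply the first to $\epsilon_z$.
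\end{proof}

From here until \S\ref{sub:main}, we assume that \emph{$k$ is finite}. Then $G_K$ has finitely many topological generators $g_1,\dots,g_m$ \cite[Theorem 7.4.1]{NSW}.

\begin{lem}\label{lem:compact}
There is $c$ such that $|Lx|\le c\max_j\operatorname{dist}(g_jx,x^{\Q_p})$ for all $x\in U$.
\end{lem}

\begin{proof}
We write $U$ additively. If the lemma fails, there are $x_i\in U$ with $1/p<\|x_i\|\le1$ and $Lx_i\ne0$, and scalars $\eta_{ij}$, such that
\begin{equation}\label{eq:o}
\|g_jx_i-\eta_{ij}x_i\|=o(|Lx_i|)\qquad(i\to\infty).
\end{equation}
For large $i$ the $\eta_{ij}$ are units, so we may assume that $\eta_{ij}\to\eta_j\in\Z_p^\times$. Let $U^\circ$ be the unit ball. For fixed $l$ and large $i$, the element $x_i$ spans a free $\Z/p^l$-submodule of the discrete module $U^\circ/p^lU^\circ$, and $g_j$ acts on it by $\eta_j$. This submodule is therefore $G_K$-stable. It follows that $g_j\mapsto\eta_j$ extends to a continuous character $\eta$, and that $\sup_g\|gx_i-\eta(g)x_i\|\to0$.

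By the theorem of Tate and Sen and the finiteness of local Galois cohomology, $H^1(G_K,\Cp(\eta^{-1}))$ and $H^1(G_K,U(\eta^{-1}))$ have finite dimension over $\Q_p$. So for both representations the coboundary map has closed image. By the open mapping theorem, the distance from a vector to the invariants is at most a constant times the norm of its coboundary.

Applied to the $x_i$, this shows that $U(\eta^{-1})^{G_K}\ne0$. So $\eta=\chi$ by Lemma~\ref{lem:lines}. Since $\Cp(-1)^{G_K}=0$, we get $|\alpha|\le c\max_j|g_j\alpha-\chi(g_j)\alpha|$ for all $\alpha\in\Cp$. For $\alpha=Lx_i$ this contradicts \eqref{eq:o}, because $\eta_{ij}\to\chi(g_j)$.
\end{proof}

For an integer $l\ge2$, the \emph{$l$-ball} of $z$ is the set of $z'$ with $z'+p^lA=z+p^lA$. The $l$-balls partition $|Y|$. The point $z'$ lies in the $l$-ball of $z$ if and only if $v_z(\xi_{z'})\ge l$. Indeed, in a relation $\xi_{z'}=\alpha\xi_z+p^l\beta$, reduction to $W(\overline k)$ shows that $\alpha$ is a unit. So if $z'$ is not in this ball, then $p^l\in(\xi_z,\xi_{z'})$.

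Let $\rho(z)\le\infty$ be the least $l\ge2$ for which the $l$-ball of $z$ is not $G_K$-stable. The function $\rho$ is $G_K$-invariant.

\begin{prop}\label{prop:move}
There is $c$ such that $\rho(z)\le v_{y_n}(\xi_z)+c$ for every $n$ and every $z$ of level $n$.
\end{prop}

\begin{proof}
Using $\varphi$, we may take $n=0$. Suppose that the $l$-ball of $z$ is stable, with $l$ large. Then $[g_j\epsilon_z]-1\in g_jz\subset z+p^lA$, so $v_z(L_z(g_j\epsilon_z))\ge l$. By \eqref{eq:line} and Lemma~\ref{lem:compact}, $v(L\epsilon_z)\ge l-O(1)$.

Now \eqref{eq:line} for $y_0$ gives $\epsilon_z=\epsilon^ax$, with $a\in\Q_p$ and $\|x\|\le p^{O(1)-l}$. Comparing norms gives $|a|=1/r(z)\in[1,p)$, so $a\in\Z_p^\times$. By \eqref{eq:small}, $\theta[\epsilon_z^{1/p}]$ is congruent to a primitive $p$-th root of unity modulo $p^{l-O(1)}$. Hence $v_{y_0}(\sum_{i<p}[\epsilon_z^{i/p}])\ge l-O(1)$, as required.
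\end{proof}

\subsection{Divisors belonging to a stable prime}
We now assume in addition that $\q$ is $G_K$-stable.

\begin{prop}\label{prop:colour}
A moderate divisor $E$ with $v_{y_n}(\xi_{E_n})=O(n)$ does not belong to $\q$.
\end{prop}

\begin{proof}
Suppose that it does. By Proposition~\ref{prop:move}, $\sum_{z\in E_n}\rho(z)=O(n)$. After removing finitely many points, $\rho$ is finite on $E$.

For $\rho(z)<\infty$, let $\beta(z)$ be the $\rho(z)$-ball of $z$. Any $z'\in\beta(z)$ has $\rho(z')=\rho(z)$ and $\beta(z')=\beta(z)$. Therefore
\begin{equation}\label{eq:sep}
\beta(z)\ne\beta(z')\ \Longrightarrow\ p^{\min(\rho(z),\rho(z'))}\in(\xi_z,\xi_{z'}).
\end{equation}
The group $G_K$ permutes the balls $\beta(z)$. Each of them is moved by some $g_j$, because its stabilizer is a proper closed subgroup. For each $j$, colour the balls moved by $g_j$ with three colours, so that $\beta$ and $g_j\beta$ always have different colours. This can be done one orbit of $g_j$ at a time. Label each ball by the least $j$ that moves it, together with its colour for that $j$.

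The labels split $E$ into $3m$ parts. One part $E'$, say with index $j$, belongs to $\q$, and then so does $g_jE'$. By construction $\beta(z)\ne\beta(z')$ for all $z\in E'$ and $z'\in g_jE'$. By \eqref{eq:sep} and Lemma~\ref{lem:bezout}, $p^{cn}\in(\xi_{E'_n},\xi_{g_jE'_n})$ for $n\gg0$. This contradicts Proposition~\ref{prop:member}.
\end{proof}

\begin{prop}\label{prop:log}
If $\q\cap\cS\ne\emptyset$, then there is $x\in A$ with $gx-x=\kappa(g)t$ in $R_\q$ for all $g\in G_K$.
\end{prop}

\begin{proof}
Take $f\in\q\cap\cS$ lying in $A\setminus pA$, so that $Z(f)$ belongs to $\q$. Call a point of level $n$ \emph{near} if it lies in the $2$-ball of $y_n$. By Proposition~\ref{prop:colour}, the divisor formed by the points of $Z(f)$ that are not near does not belong to $\q$. So the divisor of near points does. List these points by increasing level, and split them according to their index modulo a large integer. One of the parts $E$ belongs to $\q$, and it satisfies $d_n=\#E_{\le n}\le n/10$ for $n\gg0$.

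Let $F$ be a finite divisor of near points of level $n$. Put $Q=A/\xi_F$ and $\xi_n=\varphi^{-n}\xi$. For $z\in F$ we have $\xi_n\equiv p^2b_z$ modulo $z$, for some $b_z\in A$. Hence $\prod_{z\in F}(\xi_n/p^2-b_z)=0$ in $Q[1/p]$, and so $(\xi_n/p)^j\in p^{j-2\#F}Q$ for all $j$. Therefore the logarithm
\[
\ell_F=p^n\log(1-\xi_n/p)=p^n\log\big([p^\flat]^{1/p^n}/p\big)
\]
converges and lies in $p^{n-2\#F}Q$. It is compatible with shrinking $F$, and
\begin{equation}\label{eq:ell}
g(\ell_F)=\ell_{gF}+\kappa(g)\log[\epsilon].
\end{equation}
For $n\gg0$, lift $\ell_{E_n}$ to $x_n\in p^{n-2d_n}A$. Since $n-2d_n-2d_{2n}\ge2n/5$, the sum $x=\sum_{n\gg0}p^{-2d_{2n}}x_ne_n$ converges in $A$, where $e_n$ is given by Lemma~\ref{lem:unity}. It satisfies $x\equiv\ell_{E_n}$ modulo $\xi_{E_n}$ for $n\gg0$.

Fix $g$. Choose $n_0$ such that $f'=f_{>n_0}\in\q$ has $v(\bar f')\le1/2$. By Lemma~\ref{lem:local}(1), some $\tau\in A[1/p]$ is congruent to $t$ modulo $f'g(f')\BB$. Then $\tau$ represents $t$ in $R_\q$, and it represents $\log[\epsilon]$ modulo $\xi_{gE_n}$ for $n>n_0$. For $n\gg0$, let $\lambda_n\in A$ lift $\ell_{E_n+gE_n}$. We have
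\[
gx-x-\kappa(g)\tau=g(x-\lambda_n)-(x-\lambda_n)+\big(g\lambda_n-\lambda_n-\kappa(g)\tau\big).
\]
The first two terms lie in $\xi_{gE_n}A$ and $\xi_{E_n}A$. By \eqref{eq:ell}, the third lies in $\xi_{gE_n}A[1/p]$. Choose $a\ge0$ with $p^a\tau\in A$. As $A/\xi_{gE_n}$ has no $p$-torsion, we get $p^a(gx-x-\kappa(g)\tau)\in(\xi_{E_n},\xi_{gE_n})$ for $n\gg0$. Both $E$ and $gE$ belong to $\q$, so this element lies in $\q$ by Proposition~\ref{prop:member}.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\ne\q\subset\m$. By Lemma~\ref{lem:local}, $\q$ is local. Part (1) follows from Lemma~\ref{lem:kummer} and Corollary~\ref{cor:f}(2). Part (3) is Proposition~\ref{prop:third}. Part (4) follows from Corollary~\ref{cor:phi}, since $\mu\in\cS$.

We turn to (2). The cocycle $\kappa(g)t$ is a coboundary in $R_\q$: this is Proposition~\ref{prop:log} if $k$ is finite, and it is clear if $\mu\in\q$. So log-crystalline modules are $\q$-trivial, by Lemma~\ref{lem:kummer}.

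Conversely, let $M$ be $\q$-trivial, and suppose that it is not arithmetic. Corollary~\ref{cor:f}(1) gives $f\in\q$ with $v_{y_n}(f)=O(n)$, and we may take $f$ in $A\setminus pA$. Then $Z(f)$ belongs to $\q$, and $v_{y_n}(\xi_{Z(f)_n})=O(n)$. If $k$ is finite, this contradicts Proposition~\ref{prop:colour}. If $\mu\in\q$, then $Z(\mu)=\sum_{n\ge0}y_n$ also belongs to $\q$, which contradicts Proposition~\ref{prop:member}. So $M$ is arithmetic. It is also $\m$-trivial, hence log-crystalline by Theorem~\ref{thm:Du}(2).

A prime not contained in $\m$ contains some $\xi_z$, and so equals $z[1/p]$. If it is stable, then $z=y_n$ for some $n$, by Lemma~\ref{lem:lines}. For $n\ge0$, the Frobenius of $M$ identifies its fibre at $y_n$ with its fibre at $y_0$, and Theorem~\ref{thm:Du}(1) applies. For $n<0$ we have $\mu\notin y_n$, so the fibre is $V\otimes\Cp$. By \cite{Sen}, it has a fixed basis exactly when $V$ is potentially unramified.

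Finally, a $0$-trivial module is trivial modulo $\p$ and modulo $y_{-1}$. So it is crystalline, and $V$ is unramified. Then $\Xi=V\otimes\BdR^+$, which means that $M=T\otimes A$. The converse is clear.
\end{proof}

\section{Infinite residue fields}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. When $k=\overline{\mathbb F}_p$, any finite subset of $G_K$ has fixed points in $|Y|$ far from the $y_n$. We build a stable prime out of small balls around such points.

Let $\beta$ be the $l$-ball of $z$, as in \S\ref{sub:move}. Let $\OO_\beta^+$ be the $p$-adic completion of $A[\xi_z/p^l]$. It does not depend on the choice of $z\in\beta$. Put $\OO_\beta=\OO^+_\beta[1/p]$ and $\nu_\beta=\inf_{z'\in\beta}v_{z'}$.

\begin{lem}\label{lem:ball}
The function $\nu_\beta$ is a valuation on $A[1/p]$.
\end{lem}

\begin{proof}
For $u\in\overline k$ let $z_u=(\xi_z+p^l[u])\in\beta$. It suffices to show that each $f\ne0$ satisfies $v_{z_u}(f)=\nu_\beta(f)$ for all but finitely many $u$. This property passes to products. By \eqref{eq:factor}, we need only consider $f=\xi_{z''}$, and $f\in A\setminus pA$ with all $r_i<r(z)$.

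In the latter case $v_{z'}(f)=v(\bar f)/r(z)$ for all $z'\in\beta$. If $z''\notin\beta$, then $v_{z'}(\xi_{z''})<l$ can be read off in $A/(\xi_z,p^l)$, so it is constant on $\beta$. If $z''\in\beta$, then $z''$ is generated by some $\xi_z+p^l\alpha$. This element has valuation at least $l$ on $\beta$. It has valuation exactly $l$ at $z_u$, unless $u$ is the residue class of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Start with $K=W(\overline{\mathbb F}_p)[1/p]$, which we shall replace by finite extensions. Let $M$ be the module of Example~\ref{ex} for $a=2$ and $b=1$. It is not arithmetic over any such extension, and its cocycles satisfy $\varphi^2s_j=ps_j$.

\emph{Step 1: the $s_j$ are coboundaries on a ball.} By \cite{CC}, the representation $V$ of $G_{\Q_p}$ descends to a $(\varphi,\Gamma)$-module $D^\dagger(V)$ on an annulus $0<v(X)\le r_0$, where $X=\mu$. By \cite[\S5.1]{Ber}, the action of $\Gamma$ is locally analytic on closed subannuli, and its derivative divided by $t$ is a connection away from the zeros of $t$.

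Take a large integer $m$ that is not of the form $(p-1)p^j$. Put $z=(p-\mu^m)\in|Y|$, and let $\Omega$ be its $l$-ball. The algebra of the affinoid $v(p-X^m)\ge l$ maps to $\OO_\Omega$, and $t$ is a unit on this affinoid. Base change along this map carries $D^\dagger(V)$ to $V\otimes\OO_\Omega$. For $l\gg0$ the affinoid is a small disc over $\Q_p(p^{1/m})$. By Cauchy's theorem, the section $1$ of $D^\dagger(\Q_p)$ then lifts to a horizontal section of $D^\dagger(V)$ on this disc. By local analyticity, the lift is fixed by an open subgroup of $\Gamma$. So after enlarging $K$, the ball $\Omega$ is stable, and $1$ lifts to a fixed vector of $V\otimes\OO_\Omega$.

Applying a power of $\varphi^{-1}$, we may assume that $r(z)\le1$. Then $\BB$ maps to $\OO_\Omega$. The element $\mu$ divides the unit $t$, so $V\otimes\OO_\Omega=M_\BB\otimes\OO_\Omega$. Write the fixed vector as $e-\sum x_jd_j$, with $x_j\in\OO_\Omega$. Then $s_j(g)=gx_j-x_j$.

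\emph{Step 2: the prime.} Write $\xi_z=p-[\varpi]$. There is $c$ such that $(p-[\varpi'])\in\Omega$ whenever $v(\varpi'-\varpi)\ge c$. Enlarge $K$ so that $v(g\varpi-\varpi)\ge c+1$ for all $g\in G_K$.

We claim that any finite subset $\Sigma\subset G_K$ has a fixed point in $\Omega$. The inertia group of $\Q_p$ surjects onto $W(\mathbb F_{p^f})^\times$ for every $f$, so the group of continuous characters $G_K\to\Z_p$ has infinite rank. Hence some nonzero character kills $\Sigma$. It cuts out a totally ramified $\Z_p$-extension, whose completion is perfectoid \cite{Tate}. The tilt $F\subset C$ of this completion is fixed by $\Sigma$, and $C$ is the completed algebraic closure of $F$. As $F$ is perfect of characteristic $p$, \cite{Ax} gives $\varpi'\in F$ with $v(\varpi'-\varpi)\ge c$. This proves the claim.

There are only countably many balls, since the rings $A/(p,[p^\flat])^j$ are countable. Enumerate the balls contained in $\Omega$ as $\beta_1,\beta_2,\dots$, where $\beta_i$ is the $l_i$-ball of $z_i$ and $l_i\ge l$. By the claim, there is an ultrafilter $\cU$ along which $l_i\to\infty$ and such that each $g\in G_K$ stabilizes $\beta_i$ for $\cU$-almost all $i$. Put $m_i=i!$ and $n_i=(l+2)m_i$, and define
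\[
\q=\Big\{f\in A[1/p]\ :\ \lim_{\cU}\frac{\nu_{\beta_i}(\varphi^{2n_i}f)}{n_i}=\infty\Big\}.
\]
By Lemma~\ref{lem:ball} this is a prime ideal. It is $G_K$-stable and contains $\p$, so it lies in $\m$. Since $\BB=A[1/p]+[p^\flat]\BB$, the same formula defines the ideal $\q\BB$ of $\BB$. As $t$ is a unit of $\OO_\Omega$, we have $\nu_{\beta_i}(\varphi^{2n_i}t)=2n_i+O(1)$. Therefore $\mu\notin\q$.

\emph{Step 3: $M$ is $\q$-trivial.} We must show that each $s=s_j$ is a coboundary in $R_\q$. After scaling, we have $s(g)=gx-x$ with $x\in\OO^+_\Omega$. For each $i$, expand $x=\sum_{j\ge0}a_{ij}(\xi_{z_i}/p^l)^j$ with $a_{ij}\in A$, and put
\[
u_i=p^{n_i}\Big(1-(\xi_{z_i}/p)^{m_i}\Big)\sum_{j<m_i}a_{ij}(\xi_{z_i}/p^l)^j.
\]
Then $u_i\in p^{m_i}[\varpi]A$ and $\nu_{\beta_i}(u_i-p^{n_i}x)\ge(l_i-l)m_i$. So $y=\sum_i\varphi^{-2n_i}(u_i)$ converges in $A$. Estimating separately the $i$-th term, the later terms and the earlier terms, we get
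\[
\nu_{\beta_i}(\varphi^{2n_i}y-p^{n_i}x)\ge\min\big((l_i-l)m_i,\ m_{i+1},\ p^{2n_i-2n_{i-1}}\big).
\]
The right side divided by $n_i$ tends to $\infty$ along $\cU$. For every $g$ we have
\[
\varphi^{2n_i}\big(gy-y-s(g)\big)=(g-1)(\varphi^{2n_i}y-p^{n_i}x),
\]
and $g$ preserves $\nu_{\beta_i}$ for $\cU$-almost all $i$. Hence $gy-y=s(g)$ in $R_\q$.

Thus $M$ is $\q$-trivial and not arithmetic. By Theorem~\ref{thm:main}(1), $\q$ meets $\cS$. It does not contain $\cS$, because $\mu\notin\q$.
\end{proof}

\end{document}
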